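\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\alph*),leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
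\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title[Primes without geometric points]{Primes without geometric points in tensor triangular geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer Balmer's question on the existence of residue fields in tensor triangular geometry in the negative, for every possible definition of a field. Over any field of characteristic different from $3$, we construct a tensor triangulated category with a prime that is not detected by any monoidal exact functor to a tensor triangulated category with one-point spectrum. For symmetric monoidal functors we give a second counterexample, in characteristic $2$, which is rigid, is generated by its unit, and has a two-point spectrum. Finally, we show that residue fields of rigid categories cannot be unique up to common extension in characteristic $0$ or $p\geq 5$.
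\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Context and main results}

Every prime ideal of a commutative ring is the kernel of a homomorphism to a field. The spectrum $\Spc(\cat K)$ of a tensor triangulated category (tt-category) $\cat K$, introduced in \cite{Bal05}, is usually computed in the same spirit, by exhibiting enough functors from $\cat K$ to very simple categories. Residue fields of schemes, Morava $K$-theories and cyclic shifted subgroups are the familiar examples. In his 2010 ICM address, Balmer asked whether there is a general theory behind them \cite[Section 4.3]{Bal10a}. In the formulation of Barthel, Hyslop and Ramzi \cite{BHR26}, the problem is to find a class of tt-categories, to be called \emph{fields}, with the following properties.
\begin{enumerate}
\item[($\dagger$)] The spectrum of a field has exactly one point.
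\item[($\ddagger$)] Each prime of each tt-category $\cat K$ is the image of that point under some tt-functor from $\cat K$ to a field.
\end{enumerate}
One would also like the field in ($\ddagger$) to be unique, in the sense that any two choices have a common extension.

Candidate definitions were put forward in \cite{Bal10a} and by Balmer, Krause and Stevenson \cite{BKS19}. The latter paper also constructs abelian substitutes for residue fields, which led to the homological spectrum \cite{Bal20}; this is now known to be larger than $\Spc(\cat K)$ in general \cite{BHR26,Cou26}. It is shown in \cite[Section 2]{BHR26} that the class of \cite{BKS19} is too small to satisfy ($\ddagger$), and the corresponding question for the class of \cite{Bal10a} is left open there.

The most generous candidate consists of all tt-categories whose spectrum is a point. We call these \emph{pointlike}, and we call a tt-functor from $\cat K$ to a pointlike category a \emph{geometric point} over the prime which it hits. For this class there are strong positive results. By \cite[Theorem C and Section 9]{BHR26}, every prime of a rigid tt-category has a geometric point, provided that the category comes from a stable $\mathbb E_m$-monoidal $\infty$-category with $m\geq4$. For rigid symmetric monoidal stable $\infty$-categories over $\mathbb Q$, there is also uniqueness at each homological prime \cite[Theorem E]{BHR26}, and Hyslop \cite{Hys26} has shown that periodic graded fields suffice under a growth condition. All of these arguments construct algebras and their module categories inside the enhancement. They do not address Balmer's question itself, which is about tt-categories.

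Our first result settles that question. Following common usage, a tt-functor is symmetric monoidal. Since Morava $K$-theory at the prime $2$ is only monoidal, it is reasonable to be more permissive, and we allow all \emph{$\otimes$-exact} functors, that is, all exact strong monoidal functors.

\begin{thmx}\label{thmx:main}
No class of tt-categories satisfies $(\dagger)$ and $(\ddagger)$, even if all $\otimes$-exact functors are allowed in $(\ddagger)$.

More precisely, let $k$ be a field of characteristic different from $3$. There is a $k$-linear tt-category $\cat K$ with more than one prime, and a prime $\cat P_0$ of $\cat K$, such that $\cat P_0$ lies in the image of $\Spc(G)$ for every $\otimes$-exact functor $G\colon\cat K\to\cat L$ to a nonzero tt-category.
\end{thmx}

Thus, for any prime $\cat P\neq\cat P_0$, the local category $\cat K/\cat P$ has no conservative $\otimes$-exact functor to a pointlike category. The category $\cat K$ is not rigid, and one might hope that rigidity, or a finiteness condition, restores the existence of geometric points. Our second result shows, by an independent construction, that it does not.

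\begin{thmx}\label{thmx:rigid}
There is a rigid tt-category, generated by its unit, with $\End(\unit)=\mathbb F_2[[x]]$ and with a spectrum consisting of a closed and a generic point, such that every tt-functor from it to a nonzero tt-category hits the generic point. In particular, the closed point has no geometric point.
\end{thmx}

As a monoidal triangulated category, this example is the ordinary category of periodic perfect complexes over $\mathbb F_2[[x]]$. Only its symmetry is new. So the enhancement in \cite[Theorem C]{BHR26} cannot be omitted, nor weakened to an enhancement of the underlying monoidal structure. The example also bears on the search for closed immersions in tt-geometry \cite{BKV26}, since its closed point is a closed subset which is not the image of any tt-functor.

Uniqueness fails as well, already over the simplest base $\Perf(k)$, which has a single prime and a single homological prime.

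\begin{thmx}\label{thmx:unique}
Let $k$ be $\mathbb Q$, or $\mathbb F_p$ with $p\geq5$. There are two rigid $k$-linear pointlike tt-categories such that no nonzero tt-category receives tt-functors from both. In each of them, tensoring with any nonzero object is a faithful functor.
\end{thmx}

The last property is the definition of a field proposed in \cite{Bal10a}. But the conclusion does not depend on a definition: any residue fields of these two categories are residue fields of $\Perf(k)$ without a common extension.

We point out what is not proved here. We have no counterexample in characteristic $3$. We do not know whether \emph{rigid} tt-categories in which $2$ is invertible always have enough geometric points. Theorem~\ref{thmx:rigid} concerns symmetric monoidal functors, and its conclusion is false for general $\otimes$-exact functors out of that example.

\subsection{Methodology}

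\subsubsection*{A base category which forbids nil-extensions}

The geometric points of \cite{BHR26} behave like nilpotent thickenings of fields, and this freedom is what makes them exist. To defeat all pointlike targets at once, we work over a base which takes the freedom away.

Let $\cat F$ be the stable module category of $k[s]/(s^3)$. It is equivalent to the category of finitely generated graded free modules over $k[u^{\pm1}][\eps]/(\eps^2)$, where $|\eps|=1$ and $|u|=2$. Triangulations of such module categories were studied by Muro, Schwede and Strickland \cite{MSS07} and by Hovey and Lockridge \cite{HL07}. The tensor product of free modules makes $\cat F$ a tt-category. In characteristic $3$ this is $\stmod(kC_3)$, which maps to a great variety of tt-categories. In every other characteristic its possible targets are severely restricted.

\begin{thmx}\label{thmx:regular}
Suppose that $3\neq0$ in $k$, and let $\cat F\to\cat L$ be a $\otimes$-exact functor to a tt-category. For every morphism $f\colon X\to Y$ in $\cat L$ there is a morphism $g\colon Y\to X$ with $(f-fgf)\eps=0$.
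\end{thmx}

In other words, $\cat L$ is von Neumann regular modulo $\eps$. In a regular symmetric monoidal category every nuclear morphism has a trace, so a projection of rank one cannot be a commutator with a nuclear morphism. We then use the Cauchy kernel $1/(t_i-t_j)$ to build an object $X$ which is not $\otimes$-nilpotent, but for which any splitting of $\unit$ off $X\otimes Y$ produces such a commutator. Hence $X$ can never generate the unit ideal, and Theorem~\ref{thmx:main} follows.

\subsubsection*{Twisting the symmetry}

Let $k$ have characteristic $2$, let $\cat D$ be the category of periodic perfect complexes over $k[[x]]$, and let $W_n$ be the cone of $x^n$ on the unit. The obstruction to the commutativity of a ring of this kind is classical; see Strickland \cite{Str99}. Burklund's theorem \cite{Bur22}, on which \cite[Theorem C]{BHR26} rests, implies that with an enhancement the obstruction disappears for large $n$. We show that without one it can be prescribed to be $x^{n-1}$, for all $n$ simultaneously.

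\begin{thmx}\label{thmx:twist}
The braidings of the monoidal category $\cat D$ are in bijection with the sequences $c=(c_1,c_2,\dots)$ in $k$, and they are all symmetric. Write $\cat D_c$ for the resulting tt-category. If a tt-functor out of $\cat D_c$ sends $x^n$ to zero, where $n\geq1$, then it sends $c_nx^{n-1}$ to zero.
\end{thmx}

If no $c_n$ vanishes, then by descending induction $x$ cannot become nilpotent in a nonzero tt-category. This gives Theorem~\ref{thmx:rigid}. The twists are built from the connecting maps of almost split triangles. That such maps define natural transformations is known from work on graded centres \cite{Lin09,KY11}. What we need in addition is that here they are derivations for the tensor product, and that they have analogues in several variables.

\subsection{Structure of the document}

Part~\ref{part:one} proves Theorem~\ref{thmx:main}. After the preliminaries of Section~\ref{sec:prelim}, we construct $\cat F$ and prove Theorem~\ref{thmx:regular} in Section~\ref{sec:field}. Section~\ref{sec:cauchy} contains the trace argument, and Section~\ref{sec:counter} the counterexample. Part~\ref{part:two} treats rigid categories. Sections~\ref{sec:twist} and~\ref{sec:obstruction}, which use only Section~\ref{sec:prelim}, prove Theorems~\ref{thmx:twist} and~\ref{thmx:rigid}. Section~\ref{sec:unique} deduces Theorem~\ref{thmx:unique} from Theorem~\ref{thmx:regular}.

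\subsection{Conventions and notation}

A \emph{tt-category} is an essentially small triangulated category with a symmetric monoidal structure that is exact in each variable, subject to the usual compatibilities with $\Sigma$, including the sign rule for $\Sigma X\otimes\Sigma Y$. It is \emph{rigid} if all its objects are dualizable. Unlike \cite{BHR26}, we do not assume rigidity unless we say so. Two auxiliary categories, $\bF$ and $\bK$, are large. We suppress associativity and unit constraints, except in Section~\ref{ssec:monoidal}.

\part{A Counterexample to the Existence of Residue Fields}\label{part:one}

\section{Preliminaries on Tensor Triangular Geometry}\label{sec:prelim}

\subsection{Primes}

Every proper thick $\otimes$-ideal of a tt-category is contained in a prime, and the intersection of all primes consists of the $\otimes$-nilpotent objects \cite[Section 2]{Bal05}. A $\otimes$-exact functor $G\colon\cat K\to\cat L$ induces the map $\Spc(G)\colon\cat Q\mapsto G^{-1}(\cat Q)$, whether or not it is symmetric. Both counterexamples use the following criterion.

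\begin{lemma}\label{lem:criterion}
Let $G\colon\cat K\to\cat L$ be $\otimes$-exact and let $X\in\cat K$. Suppose that some proper thick subcategory of $\cat L$ contains $G(X)\otimes Y$ for all $Y\in\cat L$. Then some prime in the image of $\Spc(G)$ contains $X$.
\end{lemma}

\begin{proof}
The thick subcategory generated by the objects $G(X)\otimes Y$ is a proper $\otimes$-ideal. Take the preimage of a prime containing it.
\end{proof}

\subsection{Graded morphisms}

In a tt-category $\cat L$, put $\Hom^n(X,Y)=\Hom(X,\Sigma^nY)$. We compose homogeneous morphisms by the rule $gf=\Sigma^{|f|}(g)\circ f$. An element $a\in\End^n(\unit)$ gives $a_X=a\otimes X\in\End^n(X)$, and
\begin{equation}\label{eq:central}
a_Yf=(-1)^{|a||f|}fa_X\qquad\text{for homogeneous }f\in\Hom^*(X,Y);
\end{equation}
see \cite[Section 3]{Bal10b}. We abbreviate $fa_X$ to $fa$.

We also use central localization \cite[Theorem 3.6]{Bal10b}: localizing all Hom modules at a prime ideal of $\End^0(\unit)$ gives a tt-category which receives a tt-functor from $\cat L$. Consequently every nonzero tt-category maps to one in which $\End^0(\unit)$ is a local ring.

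\subsection{Traces}

In an additive symmetric monoidal category, an endomorphism $f$ of a dualizable object has a trace $\tr(f)\in\End(\unit)$. The trace of a matrix is the sum of the traces of its diagonal entries, and $\tr(fg)=\tr(gf)$. We write $\dim X=\tr(\id_X)$. We never assume that traces are additive along triangles.

\section{An Exotic Field and Its Extensions}\label{sec:field}

This section constructs the base category $\cat F$ and proves Theorem~\ref{thmx:regular}.

\subsection{The category $\cat F$}

Let $k$ be a field, let $\Lambda=k[s]/(s^3)$, and let $\bF=\StMod(\Lambda)$ be the stable category of all $\Lambda$-modules, with its usual triangulation. Every $\Lambda$-module is a direct sum of cyclic modules, and $\Sigma k\cong k[s]/(s^2)$. So every object of $\bF$ is a coproduct of shifts of $k$.

The complete resolution of $k$ has differentials alternating between $s$ and $s^2$. From it one reads off the Tate cohomology ring
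\[
A\coloneqq\End^*_{\bF}(k)=k[u^{\pm1}]\otimes k[\eps]/(\eps^2),\qquad |u|=2,\quad|\eps|=1.
\]
Here $u$ is the periodicity of the resolution, and $\eps$ is represented by a periodic chain map whose components are, up to sign, $1$ and $s$. The ring $A$ is graded commutative. The functor $\Hom^*(k,-)$ commutes with shifts and identifies $\bF$ with the category of graded free right $A$-modules.

\begin{construction}
We equip $\bF$ with the tensor product of graded $A$-modules, with the Koszul sign rule. Its unit is $\unit=k$. We let $\cat F\subset\bF$ be the subcategory of finitely generated free $A$-modules, which is the thick subcategory generated by $\unit$.
\end{construction}

\begin{lemma}\label{lem:F}
The tensor product on $\bF$ is exact in each variable, and $\cat F$ is a rigid pointlike tt-category in which tensoring with any nonzero object is faithful. After rescaling $u$, and with $\nu\coloneqq u^{-1}\eps$, there is a distinguished triangle
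\begin{equation}\label{eq:basic}
\unit\xrightarrow{\ \eps\ }\Sigma\unit\xrightarrow{\ \Sigma\eps\ }\Sigma^2\unit\xrightarrow{\ \Sigma^2\nu\ }\Sigma\unit.
\end{equation}
\end{lemma}

\begin{proof}
The compatibilities between $\otimes$ and $\Sigma$ hold for graded modules over any graded commutative ring. By the sign rule, tensoring with $\Sigma^n\unit$ is isomorphic to the functor $\Sigma^n$ with the constraint $(-1)^n\colon\Sigma^n\Sigma\to\Sigma\Sigma^n$, and this functor is exact on every triangulated category. Tensoring with an arbitrary object is a coproduct of such functors, so it is exact too. Every object of $\cat F$ is a finite sum of shifts of $\unit$, which gives the assertions about $\cat F$.

The class $\eps$ corresponds to a nonsplit extension of $k$ by $k$, whose middle term is $k[s]/(s^2)\cong\Sigma k$. So the cone of $\eps$ is $\Sigma^2\unit$. The other two maps in the triangle are nonzero, because $\eps$ has neither a left nor a right inverse. Each homogeneous component of $A$ is one-dimensional, so they are nonzero scalar multiples of $\Sigma\eps$ and $\Sigma^2\nu$. We remove the first scalar by an automorphism of $\Sigma^2\unit$, and then the second by rescaling $u$.
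\end{proof}

\begin{remark}
Additivity of dimensions along \eqref{eq:basic} would say that $1+1=-1$. By May's additivity theorem \cite{May01}, the tt-category $\cat F$ therefore has no symmetric monoidal model unless $3=0$ in $k$, although its triangulation is algebraic. In characteristic $3$, Tate cohomology identifies it with $\stmod(kC_3)$.

Some authors include the exactness of duality in the definition of rigidity. This holds for $\cat F$. Every distinguished triangle in $\cat F$ is a sum of split triangles and rotations of \eqref{eq:basic}, so exactness of duality amounts to one identity between signs. That identity does not depend on $k$, and it holds in $\stmod(\mathbb F_3C_3)$.
\end{remark}

\subsection{Regularity modulo $\eps$}

Fix a $\otimes$-exact functor $\cat F\to\cat L$ to a tt-category. It induces a homomorphism of graded rings $A\to\End^*_{\cat L}(\unit)$, and we keep the names $\eps,u,\nu$ for the images. The triangle \eqref{eq:basic} is distinguished in $\cat L$. Tensoring it with $X\in\cat L$ gives a distinguished triangle
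\begin{equation}\label{eq:basicX}
X\xrightarrow{\ \eps_X\ }\Sigma X\xrightarrow{\ \Sigma\eps_X\ }\Sigma^2X\xrightarrow{\ \Sigma^2\nu_X\ }\Sigma X.
\end{equation}
Applying $\Hom^*(-,Y)$, we obtain:

\begin{lemma}\label{lem:exact}
If $f\in\Hom^n(X,Y)$ satisfies $f\eps=0$, then $f=f'\eps$ for some $f'\in\Hom^{n-1}(X,Y)$.\qed
\end{lemma}

To prove Theorem~\ref{thmx:regular} we examine how $\eps$ acts on the cone of $f\eps$.

\begin{proof}[Proof of Theorem~\ref{thmx:regular}]
Choose a distinguished triangle
\begin{equation}\label{eq:cone}
X\xrightarrow{\ f\eps\ }\Sigma Y\longrightarrow C\xrightarrow{\ q\ }\Sigma X,
\end{equation}
and let $i\in\Hom^{-1}(Y,C)$ be the desuspension of its second map. The pair $(\id_X,\Sigma f)$ extends to a morphism of triangles from \eqref{eq:basicX} to \eqref{eq:cone}. The double desuspension of the third component is an element $j\in\Hom^{-2}(X,C)$ with
\begin{equation}\label{eq:j}
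j\eps=if\qquad\text{and}\qquad qj=\nu_X.
\end{equation}
The elements $i$, $q$, $\eps$ and $\nu$ have odd degree, while $f$ and $j$ have even degree. We use \eqref{eq:central} and the long exact sequences of \eqref{eq:cone} throughout.

First, $q(\nu_C+jq)=-\nu_Xq+\nu_Xq=0$. So there is $r\in\Hom^0(C,Y)$ with
\begin{equation}\label{eq:r}
\nu_C+jq=ir.
\end{equation}
Precomposing \eqref{eq:r} with $j$ and using \eqref{eq:j} gives
\[
irj=\nu_Cj+j\nu=2j\nu=2ifu^{-1}.
\]
Hence $rj=2fu^{-1}+f\eps a$ for some $a\in\End^{-3}(X)$. As $\eps^2=0$, it follows that
\begin{equation}\label{eq:first}
rj\eps=2f\nu.
\end{equation}
Precomposing \eqref{eq:r} with $i$ and using $qi=0$ gives $iri=\nu_Ci=-i\nu_Y$. Hence $ri=-\nu_Y+f\eps b$ for some $b\in\Hom^{-2}(Y,X)$, and so
\begin{equation}\label{eq:second}
rif=-f\nu+fbf\eps.
\end{equation}
The left sides of \eqref{eq:first} and \eqref{eq:second} agree by \eqref{eq:j}. Therefore $3f\nu=fbf\eps$, and $g=\frac13bu$ has the required property.
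\end{proof}

Call an additive category \emph{regular} if for every morphism $f$ there is a morphism $g$ with $fgf=f$. The morphisms $f$ of $\cat L$ with $f\eps=0$ form an ideal which is stable under tensor products. Let $\overline{\cat L}$ be the quotient of $\cat L$ by this ideal. It is an additive symmetric monoidal category with the same objects as $\cat L$.

\begin{corollary}\label{cor:regular}
If $3\neq0$ in $k$, then $\overline{\cat L}$ is regular. Moreover, if $Z\in\cat L$ satisfies $\Hom_{\overline{\cat L}}(\unit,\Sigma^nZ)=0$ for all $n$, then $\Hom^*_{\cat L}(\unit,Z)=0$.
\end{corollary}

\begin{proof}
The first claim restates Theorem~\ref{thmx:regular}. In the second, $\eps$ annihilates $\Hom^*_{\cat L}(\unit,Z)$. By Lemma~\ref{lem:exact}, every element of this module is then a multiple of $\eps$, and hence zero.
\end{proof}

\section{Cauchy Objects}\label{sec:cauchy}

We now describe a structure which prevents an object of a regular category from generating the unit. No triangulations appear in this section.

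\begin{definition}
A \emph{Cauchy structure} on an object $X$ of an additive monoidal category consists of an object $P$ and morphisms
\[
t\colon X\to X,\qquad v\colon X\to P\otimes X,\qquad w\colon X\otimes P\to X
\]
such that the endomorphism $\psi=(w\otimes X)(X\otimes v)$ of $X\otimes X$ satisfies
\begin{equation}\label{eq:cauchy}
\psi\,(t\otimes X)-(X\otimes t)\,\psi=\id_{X\otimes X}.
\end{equation}
\end{definition}

The definition does not mention a symmetry, so Cauchy structures are preserved by all additive strong monoidal functors. The main result of the section is:

\begin{proposition}\label{prop:cauchy}
Let $\cat A$ be a regular additive symmetric monoidal category. If $X\in\cat A$ has a Cauchy structure, then $\Hom(\unit,X\otimes Y)=0$ for all $Y\in\cat A$.
\end{proposition}

The idempotent completion of $\cat A$ is again regular: if $f=e'fe$ for idempotents $e,e'$, and $fgf=f$, then $f(ege')f=f$. We therefore assume that $\cat A$ is idempotent complete.

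Call an endomorphism $H$ of an object $Z$ \emph{nuclear} if it has the form
\begin{equation}\label{eq:nuclear}
H=(\zeta\otimes Z)(Z\otimes\xi)\qquad\text{for some }\xi\colon\unit\to P\otimes Z,\quad\zeta\colon Z\otimes P\to\unit.
\end{equation}
These are the thick morphisms of Stolz and Teichner \cite{ST12}, and the second half of the next proof is the known argument that an object with nuclear identity is dualizable.

\begin{lemma}\label{lem:nuclear}
Every nuclear endomorphism in $\cat A$ factors through a dualizable object.
\end{lemma}

\begin{proof}
Let $H$ be as in \eqref{eq:nuclear}, and choose $g$ with $HgH=H$. Split the idempotent $Hg$ as $\iota\rho$, with $\rho\colon Z\to D$ and $\rho\iota=\id_D$. Then $H=\iota(\rho H)$ factors through $D$. Put $\xi'=(P\otimes\rho)\xi$ and $\zeta'=\zeta(g\iota\otimes P)$. We have
\[
(\zeta'\otimes D)(D\otimes\xi')=\rho Hg\iota=\id_D.
\]
It follows from this identity that $e=(P\otimes\zeta')(\xi'\otimes P)\in\End(P)$ satisfies $(e\otimes D)\xi'=\xi'$ and $\zeta'(D\otimes e)=\zeta'$, and hence $e^2=e$. After restricting $\xi'$ and $\zeta'$ to the image of $e$, both triangle identities hold. So this image is dual to $D$.
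\end{proof}

\begin{lemma}\label{lem:trace}
Let $\alpha\colon Z\to D$ and $\beta\colon D\to Z$ be morphisms in $\cat A$, with $D$ dualizable. If $\beta\alpha=0$, then $\tr(\alpha\beta)=0$.
\end{lemma}

\begin{proof}
Choose $g$ with $\alpha g\alpha=\alpha$. Both $\alpha g$ and $\alpha\beta$ are endomorphisms of $D$, so
\[
\tr(\alpha\beta)=\tr\big((\alpha g)(\alpha\beta)\big)=\tr\big((\alpha\beta)(\alpha g)\big)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
The object $Z=X\otimes Y$ has a Cauchy structure with the same $P$. It is given by $t\otimes Y$, by $v\otimes Y$, and by $w\otimes Y$ precomposed with the symmetry $X\otimes Y\otimes P\cong X\otimes P\otimes Y$. Indeed, under the isomorphism $Z\otimes Z\cong X\otimes X\otimes Y\otimes Y$, equation \eqref{eq:cauchy} for $Z$ is equation \eqref{eq:cauchy} for $X$ tensored with $Y\otimes Y$. From now on $t,v,w,\psi$ refer to $Z$.

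Let $a\colon\unit\to Z$ be a morphism, and choose $b\colon Z\to\unit$ with $aba=a$. The endomorphism
\[
H=(b\otimes Z)\,\psi\,(Z\otimes a)\colon Z\to Z
\]
is nuclear, with $\xi=va$ and $\zeta=bw$. Composing \eqref{eq:cauchy} with $Z\otimes a$ and $b\otimes Z$ gives
\begin{equation}\label{eq:commutator}
Ht-tH=ab.
\end{equation}
By Lemma~\ref{lem:nuclear} we can write $H=\iota\pi$, where $\pi\colon Z\to D$ and $D$ is dualizable. Define
\[
\alpha=\begin{pmatrix}\pi t\\ \pi\\ b\end{pmatrix}\colon Z\to D\oplus D\oplus\unit,\qquad
\beta=\begin{pmatrix}\iota&-t\iota&-a\end{pmatrix}\colon D\oplus D\oplus\unit\to Z.
\]
Equation \eqref{eq:commutator} says that $\beta\alpha=0$. By Lemma~\ref{lem:trace},
\[
0=\tr(\alpha\beta)=\tr(\pi t\iota)-\tr(\pi t\iota)-ba=-ba.
\]
Therefore $a=aba=0$.
\end{proof}

\section{The Counterexample}\label{sec:counter}

It remains to find a tt-category which receives $\cat F$ and contains a Cauchy object that is not $\otimes$-nilpotent. In proving Theorem~\ref{thmx:main} we may replace $k$ by an extension field, so we assume that $k$ is infinite. Fix distinct elements $t_0,t_1,t_2,\dots$ of $k$.

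\begin{construction}
Let $\bK$ be the product of copies of $\bF$ indexed by the finite subsets $I\subset\mathbb N$, triangulated componentwise. For $M=(M_I)$ and $N=(N_I)$, put
\[
(M\otimes N)_I=\bigoplus_{J\subseteq I}M_J\otimes N_{I\smallsetminus J}.
\]
The $I$-component of an $r$-fold tensor product is a finite sum over the ordered decompositions of $I$ into $r$ disjoint subsets. So the constraints of $\bF$, together with the evident reindexings, make $\bK$ symmetric monoidal. The tensor product is exact in each variable by Lemma~\ref{lem:F}. Placing an object in the component $I=\varnothing$ is an exact symmetric monoidal functor $\bF\to\bK$.

Let $X\in\bK$ have $X_{\{i\}}=\unit$ for all $i\in\mathbb N$, and all other components zero. We write $x_i$ for the basis element of the free $A$-module $X_{\{i\}}$. Let $P\in\bK$ be concentrated in the component $\varnothing$, where it is the free $A$-module on elements $p_0,p_1,p_2,\dots$ of degree zero. Finally, let $\cat K\subset\bK$ be the thick subcategory generated by the objects $X^{\otimes m}\otimes P^{\otimes n}$ for $m,n\geq0$. It is a $k$-linear tt-category, and it receives a tt-functor from $\cat F$.
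\end{construction}

\begin{lemma}\label{lem:Xcauchy}
The object $X$ has a Cauchy structure in $\cat K$.
\end{lemma}

\begin{proof}
Define
\[
t(x_i)=t_ix_i,\qquad v(x_j)=p_j\otimes x_j,\qquad
w(x_i\otimes p_j)=\begin{cases}(t_i-t_j)^{-1}x_i&\text{if }i\neq j,\\0&\text{if }i=j.\end{cases}
\]
The components of $X\otimes X$ have as bases the elements $x_i\otimes x_j$ with $i\neq j$; there are no diagonal terms. On these, $\psi(x_i\otimes x_j)=(t_i-t_j)^{-1}x_i\otimes x_j$, which gives \eqref{eq:cauchy}.
\end{proof}

\begin{lemma}\label{lem:primesK}
The subcategory $\cat P_0=\{M\in\cat K: M_\varnothing=0\}$ is the only prime of $\cat K$ which contains $X$, and $\cat K$ has other primes.
\end{lemma}

\begin{proof}
Every $M\in\bK$ decomposes as $M_\varnothing\oplus M_+$, where $M_+$ collects the components with $I\neq\varnothing$. The functor $M\mapsto M_+$ is exact and takes the generators of $\cat K$ into the thick $\otimes$-ideal $\langle X\rangle$ of $\cat K$. So it takes all of $\cat K$ there, and $\cat P_0=\langle X\rangle$. An object outside $\cat P_0$ has a shift of $\unit$ as a summand. Hence $\cat P_0$ is a maximal proper ideal, which proves the first claim. For the second, $X^{\otimes n}$ has a nonzero component at each $I$ of cardinality $n$. So $X$ is not $\otimes$-nilpotent, and some prime does not contain it.
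\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
Let $G\colon\cat K\to\cat L$ be a $\otimes$-exact functor to a nonzero tt-category. Then $\cat L$ receives a $\otimes$-exact functor from $\cat F$, so $\overline{\cat L}$ is regular by Corollary~\ref{cor:regular}. By Lemma~\ref{lem:Xcauchy}, the object $G(X)$ has a Cauchy structure in $\overline{\cat L}$. Proposition~\ref{prop:cauchy} shows that $\Hom_{\overline{\cat L}}(\unit,G(X)\otimes\Sigma^nY)=0$ for all $Y\in\cat L$ and all $n$. By the second part of Corollary~\ref{cor:regular}, all the objects $G(X)\otimes Y$ lie in
\[
\{Z\in\cat L:\Hom^*_{\cat L}(\unit,Z)=0\}.
\]
This is a thick subcategory which does not contain $\unit$. By Lemma~\ref{lem:criterion}, some prime in the image of $\Spc(G)$ contains $X$, and by Lemma~\ref{lem:primesK} that prime is $\cat P_0$. If $\cat L$ is pointlike, the image is therefore $\{\cat P_0\}$. So ($\ddagger$) fails at each of the other primes of $\cat K$.
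\end{proof}

\part{Residue Fields in the Rigid Case}\label{part:two}

\section{Twisted Symmetries}\label{sec:twist}

In this section we determine all braidings on periodic perfect complexes over a discrete valuation ring. Here and in Section~\ref{sec:obstruction}, $k$ is a field of characteristic $2$ and $V=k[[x]]$. In particular, there are no signs.

\subsection{Periodic complexes}

Let $\cat D$ be the homotopy category of pairs $(X,d)$, where $X$ is a finitely generated free $V$-module and $d\in\End_V(X)$ satisfies $d^2=0$. It is the stable category of the Frobenius category of such pairs. Its suspension is the identity functor, and its triangles are given by mapping cones. The tensor product over $V$, with differential $d\otimes1+1\otimes d$ and the usual flip $\sigma$, makes $\cat D$ a rigid tt-category with $\End(\unit)=V$. All the constraints relating $\otimes$ and $\Sigma$ are identities.

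For $n\geq1$, let $W_n=V[e]/(e^2)$ with the differential $d=x^n\partial$, where $\partial$ is the derivation with $\partial(e)=1$. Let $i\colon\unit\to W_n$ be the unit of this ring, and let $q\colon W_n\to\unit$ be the coefficient of $e$. Then $\partial=iq$ is an endomorphism of $W_n$ with $\partial^2=0$, and there is a distinguished triangle
\begin{equation}\label{eq:W}
\unit\xrightarrow{\ x^n\ }\unit\xrightarrow{\ i\ }W_n\xrightarrow{\ q\ }\unit.
\end{equation}
We call $\unit,W_1,W_2,\dots$ the \emph{standard objects}.

\begin{lemma}\label{lem:D}
The category $\cat D$ has the following properties.
\begin{enumerate}
\item Every object is a finite direct sum of standard objects.
\item The element $x^n$ annihilates $W_n$.
\item Every map $\unit\to W_n$ is a multiple of $i$, and every map $W_n\to\unit$ is a multiple of $q$. Every map $f\colon W_n\to W_m$ is given by $f(1)=a$ and $f(e)=be+b'$, for some $a,b,b'\in V$ with $x^na=x^mb$. It satisfies $f\partial=a\,iq$ and $\partial f=b\,iq$.
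\item For $l\leq m$ there is an isomorphism $W_l\oplus W_l\cong W_l\otimes W_m$ which carries $\partial\oplus\partial$ to $\partial\otimes1+x^{m-l}(1\otimes\partial)$.
\item The unit generates $\cat D$. The spectrum consists of the closed point $(0)$ and the generic point $\langle W_1\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The kernel of $d$ is a direct summand of $X$, and $d$ maps a complement injectively into it. Put this map in Smith normal form and discard the contractible summands.

(b) Multiplication by $e$ is a null-homotopy.

(c) This is the condition that a $V$-linear map commutes with the differentials.

(d) Write $W_l\otimes W_m=V[e_1,e_2]/(e_1^2,e_2^2)$. It is free over $W_l=V[e_1]/(e_1^2)$ on the cycles $1$ and $z=e_2+x^{m-l}e_1$. The derivation $\partial\otimes1+x^{m-l}(1\otimes\partial)$ sends $e_1$ to $1$ and $z$ to $0$.

(e) The unit generates by (a) and \eqref{eq:W}. Each $W_n$ is an iterated extension of copies of $W_1$, and $W_1$ is a summand of $W_1\otimes W_n$. So the only thick $\otimes$-ideals are $(0)$, $\langle W_1\rangle$ and $\cat D$. The first two are prime by (a) and (d).
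\end{proof}

By (a), a family of endomorphisms of tensor products of standard objects, natural for maps between standard objects, extends uniquely to a natural transformation on $\cat D$. Identities between such transformations can be checked on standard objects.

\subsection{Natural derivations}

A natural endomorphism $\alpha$ of the identity functor of $\cat D$ is a \emph{derivation} if $\alpha_{X\otimes Y}=\alpha_X\otimes1+1\otimes\alpha_Y$ for all $X$ and $Y$.

\begin{lemma}\label{lem:alpha}
For each $n\geq1$ there is a derivation $\alpha^n$ which is $x^{n-1}\partial$ on $W_n$ and zero on all other standard objects.
\end{lemma}

\begin{proof}
We check naturality with Lemma~\ref{lem:D}(c). It holds for maps to and from $\unit$, because $\partial i=0$ and $q\partial=0$. It holds for endomorphisms of $W_n$, because then $a=b$. Now let $m\neq n$. We need $x^{n-1}f\partial=0$ for $f\colon W_n\to W_m$, and $x^{n-1}\partial f'=0$ for $f'\colon W_m\to W_n$. If $m<n$, these hold because $x^{n-1}$ annihilates $W_m$. If $m>n$, then $f\partial$ and $\partial f'$ are multiples of $x^{m-n}iq$, and they hold because $x^n$ annihilates $W_n$.

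The derivation identity is trivial if one factor is $\unit$. By naturality with respect to $\sigma$, it remains to check it on $W_l\otimes W_m$ for $l\leq m$. This object is annihilated by $x^l$. By Lemma~\ref{lem:D}(d), the left side is $x^{n-1}(\partial\otimes1)+x^{m-1}(1\otimes\partial)$ if $l=n$, and zero otherwise. If $l=m=n$, the two sides agree. If $l=n<m$, they differ by $x^{m-1}(1\otimes\partial)=0$. If $l<m=n$, they differ by $x^{n-1}(1\otimes\partial)=0$. In the remaining cases both are zero.
\end{proof}

For $n\geq2$ the transformation $\alpha^n\otimes\alpha^n$ vanishes, since it contains the factor $x^{2n-2}$. The point of the next construction is that a single factor $x^{n-1}$ makes $\partial\otimes\dots\otimes\partial$ natural in all variables at once.

\begin{construction}\label{cons:gamma}
Let $c=(c_1,c_2,\dots)$ be a sequence in $k$, and let $r\geq2$. For standard objects $X_1,\dots,X_r$, define an endomorphism of $X_1\otimes\dots\otimes X_r$ by
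\[
\gamma_{X_1,\dots,X_r}=\begin{cases}c_nx^{n-1}\,\partial\otimes\dots\otimes\partial&\text{if }X_1=\dots=X_r=W_n\text{ for some }n,\\0&\text{otherwise.}\end{cases}
\]
On a longer tensor product we write $\gamma_{13}$, $\gamma_{124}$, and so on, for this operator acting on the indicated factors, which are brought together using $\sigma$.
\end{construction}

\begin{lemma}\label{lem:gamma}
The family $\gamma$ extends to a natural transformation. It is a derivation in each variable, it is invariant under permutations of the factors, and it vanishes if one factor is $\unit$. Two such operators acting on overlapping sets of factors compose to zero.
\end{lemma}

\begin{proof}
Fix standard objects in all variables but one. If they are all equal to $W_n$, then $\gamma$ is $c_n\,\partial\otimes\dots\otimes\alpha^n\otimes\dots\otimes\partial$, with $\alpha^n$ in the free variable. If there is no such $n$, then $\gamma$ is zero. So naturality and the derivation property follow from Lemma~\ref{lem:alpha}. The other claims can be checked on standard objects, where the last one follows from $\partial^2=0$.
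\end{proof}

\subsection{The braidings of $\cat D$}

\begin{proposition}\label{prop:symmetry}
For every sequence $c$, the maps $\sigma^c_{X,Y}=\sigma_{X,Y}(1+\gamma_{X,Y})$ form a symmetry on the monoidal category $\cat D$. With this symmetry, $\cat D$ is a rigid tt-category $\cat D_c$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gamma}, $\sigma^c$ is natural and $\sigma^c_{Y,X}\sigma^c_{X,Y}=(1+\gamma_{X,Y})^2=1$. Given the hexagon axiom for $\sigma$, the one for $\sigma^c$ reads
\[
1+\gamma_{X\otimes Y,Z}=(1+\gamma_{13})(1+\gamma_{23})\qquad\text{on }X\otimes Y\otimes Z.
\]
Both sides equal $1+\gamma_{13}+\gamma_{23}$, by the same lemma. Compatibility with $\Sigma$ is automatic, since $\Sigma$ and its constraints are identities. The exactness of $\otimes$ and the existence and exactness of duals do not involve the symmetry.
\end{proof}

The following converse is not needed for Theorem~\ref{thmx:rigid}.

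\begin{proposition}\label{prop:classification}
Every braiding of $\cat D$ is equal to $\sigma^c$ for a unique sequence $c$.
\end{proposition}

\begin{proof}
We use the following observation: if the differentials of two objects vanish modulo $x^l$, then homotopic maps between them are equal modulo $x^l$. In particular $c_n$ can be recovered from $\gamma_{W_n,W_n}$, which gives uniqueness.

Write the given braiding as $\sigma(1+g)$. Then $g$ is natural and vanishes if one factor is $\unit$. Let $n\leq m$. The triangle $W_n\to W_n\otimes W_m\to W_n$ with maps $1\otimes i$ and $1\otimes q$ is split. By naturality, $g_{W_n,W_m}$ composes to zero with both maps, so $g_{W_n,W_m}=h\otimes\partial$ for some endomorphism $h=a+b'\partial$ of $W_n$. Naturality also gives $0=(q\otimes1)g_{W_n,W_m}=a\,q\otimes\partial$, so $x^n$ divides $a$. The case $n\geq m$ is symmetric. Thus, for all $n$ and $m$,
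\[
g_{W_n,W_m}=g_{n,m}\,\partial\otimes\partial\qquad\text{for a unique }g_{n,m}\in V/(x^{\min(n,m)}).
\]
Naturality for the map $W_{m+1}\to W_m$ with $1\mapsto1$ and $e\mapsto xe$, and for the analogous map in the first variable, gives
\[
g_{n,m+1}\equiv xg_{n,m}\equiv g_{n+1,m}\pmod{x^{\min(n,m)}}.
\]
Suppose that $x^{n-1}$ divides $g_{n,n}$, as it does for $n=1$. The congruences show that $g_{n,m}=0=g_{m,n}$ for all $m>n$, and then that $x^n$ divides $g_{n+1,n+1}$. By induction, $g$ is of the form given in Construction~\ref{cons:gamma}.
\end{proof}

\section{The Obstruction to Geometric Points}\label{sec:obstruction}

\subsection{Multiplicative homology theories}

We obstruct something much weaker than a tt-functor. A \emph{commutative homology theory} on $\cat D_c$ is a homological functor $H\colon\cat D_c\to\mathrm{Ab}$ with a lax symmetric monoidal structure $\times\colon H(X)\otimes H(Y)\to H(X\otimes Y)$. Its coefficient ring $H(\unit)$ is a commutative $V$-algebra.

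\begin{proposition}\label{prop:descent}
Let $H$ be a commutative homology theory on $\cat D_c$ and let $n\geq1$. If $x^n=0$ in $H(\unit)$, then $c_nx^{n-1}=0$ in $H(\unit)$.
\end{proposition}

\begin{proof}
Put $R=H(\unit)$ and $W=W_n$. The triangle \eqref{eq:W} gives a short exact sequence
\begin{equation}\label{eq:ses}
0\to R\xrightarrow{\ i_*\ }H(W)\xrightarrow{\ q_*\ }R\to0.
\end{equation}
Choose $s\in H(W)$ with $q_*s=1$. The multiplication $\mu\colon W\otimes W\to W$ of $V[e]/(e^2)$ is a morphism in $\cat D$, because $d$ is a derivation. It satisfies $\mu\sigma=\mu$ and $\mu(i\otimes i)=i$, and hence
\[
\mu\sigma^c=\mu+c_nx^{n-1}\,i\,(q\otimes q).
\]
Apply both sides to $s\times s\in H(W\otimes W)$. This element is fixed by $\sigma^c$, since $H$ is symmetric, and $(q\otimes q)_*(s\times s)=1$. So $i_*(c_nx^{n-1})=0$, and $i_*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:twist}]
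The braidings are described by Propositions~\ref{prop:symmetry} and~\ref{prop:classification}. If $G\colon\cat D_c\to\cat L$ is a tt-functor, then $H=\Hom_{\cat L}(\unit,G(-))$ is a commutative homology theory with coefficient ring $\End_{\cat L}(\unit)$. Apply Proposition~\ref{prop:descent}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:rigid}]
Take $\cat D_c$ with all $c_n\neq0$; for $k=\mathbb F_2$ this means $c=(1,1,\dots)$. The spectrum does not depend on the symmetry, so it is given by Lemma~\ref{lem:D}(e). Let $G\colon\cat D_c\to\cat L$ be a tt-functor with $\cat L\neq0$. If $G(x)$ were nilpotent, then Theorem~\ref{thmx:twist} and descending induction would give $\id_\unit=0$ in $\cat L$. So the objects of $\cat L$ on which $G(x)$ acts nilpotently form a proper thick subcategory. It contains $G(W_1)\otimes Y$ for all $Y$. By Lemma~\ref{lem:criterion}, some prime in the image of $\Spc(G)$ contains $W_1$, and this is the generic point.
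\end{proof}

\begin{corollary}
If all $c_n\neq0$, then no nonzero commutative ring object of $\cat D_c$ is supported on the closed point.
\end{corollary}

\begin{proof}
For such a ring $B$, the functor $H=\Hom(\unit,B\otimes-)$ is a commutative homology theory in whose coefficients $x$ is nilpotent. Proposition~\ref{prop:descent} gives $H(\unit)=0$, so the unit map of $B$ vanishes.
\end{proof}

\begin{remark}
By \cite[Theorem 1.5]{Bur22}, if the cofibre $\unit/v$ in a stable $\mathbb E_2$-monoidal $\infty$-category has a unital multiplication, then $\unit/v^3$ is an $\mathbb E_2$-algebra. The corollary shows that no analogue holds in tt-categories, for any exponent, and that these symmetries $\sigma^c$ do not come from an $\mathbb E_2$-structure. On the other hand, if $c_1=0$ then $\gamma$ vanishes modulo $x$, and reduction modulo $x$ is a geometric point over the closed point. So the existence of geometric points depends on the symmetry, although the spectrum does not.
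\end{remark}

\subsection{A monoidal variant}\label{ssec:monoidal}

One could instead remove the symmetry from the theory altogether, and work with monoidal triangulated categories. The same phenomenon then arises from a twisted associator.

\begin{proposition}
The maps $\Phi_{X,Y,Z}=1+\gamma_{X,Y,Z}$ form an associator, which makes $\cat D$ a rigid monoidal triangulated category $\cat D^c$. If all $c_n\neq0$, then no exact strong monoidal functor from $\cat D^c$ to a nonzero monoidal triangulated category makes $x$ nilpotent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gamma}, the unit axiom holds and both sides of the pentagon axiom equal $1+\gamma_{123}+\gamma_{124}+\gamma_{134}+\gamma_{234}$. The object $W_n$ remains self-dual, because the new associator changes the two zigzag composites by a multiple of $\partial^3=0$.

Let $G$ be such a functor and suppose that $G(x)^n=0$ with $n\geq1$. Define $H=\Hom(\unit,G(-))$, $R=H(\unit)$ and $W=W_n$. The sequence \eqref{eq:ses} is again exact, and we choose $s$ as before. The map $\mu$ induces a product on $H(W)$ with unit $i_*(1)$. This product is $R$-bilinear, since $R$ acts by precomposition. As $H(W)$ is free on the unit and $s$, the element $ss$ is an $R$-linear combination of these two, and so $s(ss)=(ss)s$. But the identity
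\[
\mu(1\otimes\mu)\Phi=\mu(\mu\otimes1)+c_nx^{n-1}\,i\,(q\otimes q\otimes q)
\]
gives $s(ss)=(ss)s+i_*(c_nx^{n-1})$. Hence $G(x)^{n-1}=0$, and we conclude by descending induction.
\end{proof}

\section{Fields without a Common Extension}\label{sec:unique}

We finish by proving Theorem~\ref{thmx:unique}. Let $k$ be $\mathbb Q$, or $\mathbb F_p$ with $p\geq5$. One of the two categories is $\cat F$. The other is $\cat E=\stmod(\mathbb F_pC_p)$ if $k=\mathbb F_p$. If $k=\mathbb Q$, we let $\cat E$ be the ultraproduct of these categories along a non-principal ultrafilter on the set of primes $p\geq5$. In both cases $\cat E$ is a rigid $k$-linear tt-category.

\begin{lemma}\label{lem:E}
For every nonzero $Z\in\cat E$, the unit is a summand of $Z\otimes Z^\vee$. In particular, $\cat E$ is pointlike and $Z\otimes-$ is faithful. Moreover, $\cat E$ contains a distinguished triangle
\[
J\xrightarrow{\ g\ }\unit\xrightarrow{\ f\ }J\longrightarrow\Sigma J
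\]
with $f\otimes f=0$, $g\otimes g=0$ and $\dim J=\frac12$.
\end{lemma}

\begin{proof}
The assertions pass to ultraproducts, so let $k=\mathbb F_p$. The indecomposable objects of $\cat E$ are the Jordan blocks $J_n$ for $1\leq n<p$. Their dimensions are invertible, which gives the first claim.

Let $m=(p+1)/2$, let $J=J_m$, and let $f$ be the inclusion of the socle. Then $\dim J=\frac12$. The fibre of $f$ is $\Omega J_{m-1}\cong J_{p-m+1}=J$. The space of module maps $J\to\unit$ is one-dimensional, so $g$ is a multiple of the dual of $f$. It thus suffices to show that $f\otimes f=0$.

Choose a basis $a,b$ of $J_2$ on which $\lambda\in C_p=\mathbb F_p$ acts by $a\mapsto a$ and $b\mapsto b+\lambda a$. Since $J\cong\operatorname{Sym}^{m-1}J_2$, the map $f$ factors through $a^{\otimes(m-1)}\colon\unit\to J_2^{\otimes(m-1)}$. So $f\otimes f$ factors through $a^{\otimes(p-1)}$. Now
\[
\sum_{\lambda\in\mathbb F_p}(b+\lambda a)^{\otimes(p-1)}=-a^{\otimes(p-1)},
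\]
so the map $a^{\otimes(p-1)}$ factors through a free module and is stably zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:unique}]
By Lemmas~\ref{lem:F} and~\ref{lem:E}, it remains to show that no nonzero tt-category $\cat L$ receives tt-functors from both $\cat F$ and $\cat E$. Suppose that $\cat L$ does. By central localization we may assume that $\End^0_{\cat L}(\unit)$ is a local ring.

Let $a\colon\unit\to Z$ be a morphism in $\cat L$. By Theorem~\ref{thmx:regular} there is $b\colon Z\to\unit$ with $a(1-ba)\eps=0$, and one of $ba$ and $1-ba$ is invertible. Hence
\begin{equation}\label{eq:dichotomy}
a\text{ is a split monomorphism, or }a\eps=0.
\end{equation}

Consider the image in $\cat L$ of the triangle of Lemma~\ref{lem:E}. The map $f$ is not a split monomorphism, since $f\otimes f=0$ and $\unit\neq0$. It is also nonzero, since otherwise $g$ would be a split epimorphism with $g\otimes g=0$. By \eqref{eq:dichotomy} and Lemma~\ref{lem:exact}, we have $f=a\eps$ for some $a\colon\unit\to\Sigma^{-1}J$. As $f\neq0$, a second use of \eqref{eq:dichotomy} shows that $a$ is a split monomorphism.

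So there is a decomposition $J\cong\Sigma\unit\oplus J'$ in which $f$ has the components $\eps$ and $0$. By \eqref{eq:basic}, the cone of $f$ is $\Sigma^2\unit\oplus J'$. This cone is also $\Sigma J$, and therefore
\[
\Sigma J\oplus\Sigma\unit\cong J\oplus\Sigma^2\unit.
\]
Dimensions are preserved by tt-functors, and $\dim\Sigma\unit=-1$. Taking dimensions gives $-\frac32=\frac32$ in $\End_{\cat L}(\unit)$. Since $3$ is invertible in $k$, this contradicts $\cat L\neq0$.
\end{proof}

\end{document}
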